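\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,enumitem}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\s}[1]{\lvert #1 \rvert}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\myB}{\mathcal{B}}
\newcommand{\myC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\setenumerate{label=(\arabic*)}

\title{Sharper Approximation Algorithms\\ for One-Tier Relay Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
In one-tier relay placement we are given $n$ sensors in the plane and must connect them by adding as few relays as possible. Two relays can communicate up to a given distance $r\ge1$, and any other two devices up to distance~$1$. We present a $1.85$-approximation algorithm for arbitrary~$r$; the best previous ratio was $1+\ln 6+\eps\approx2.79$. We also present a $(1+\eps)$-approximation algorithm whose running time is $2^{O_\eps(r)}$ times a polynomial. This is a PTAS for $r=O(\log n)$, and answers a question of Efrat, Fekete, Mitchell, Polishchuk, and Suomela. For $r=1$ it is a PTAS for Steiner trees with the minimum number of Steiner points, where the best previous ratio was $2.277$. Assuming Gap-ETH, there is no PTAS for $r=\omega(\log n)$.

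\section{Introduction}

The radios of wireless \emph{sensors} are weak, and a deployed set of sensors is often disconnected. Connectivity can be restored with \emph{relays}, which reach each other over longer distances but are costly. One therefore wants to use few of them.

Formally, an instance of \emph{one-tier relay placement} consists of a set $V$ of $n$ points in the plane, the sensors, and a number $r\ge1$. Relays may be put anywhere in the plane. Two relays are adjacent if their distance is at most~$r$. Two sensors, or a sensor and a relay, are adjacent if their distance is at most~$1$. A set of relays is \emph{feasible} if all sensors lie in one connected component. We write $\OPT$ for the minimum size of a feasible set.

\subsection{Previous Work}

The case $r=1$ is the Steiner tree problem with minimum number of Steiner points and bounded edge length. Lin and Xue~\cite{LX} showed that it is NP-hard and gave a $5$-approximation. The ratio was lowered to $3$ by Chen et al.~\cite{Chen}, to $2.5$ by Cheng et al.~\cite{Cheng}, to $1+\ln4+\eps$ by Cohen and Nutov~\cite{CN}, and to $2.277$ by C\u{a}linescu and Wang~\cite{CW}.

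For arbitrary $r$, Lloyd and Xue~\cite{LlX} obtained the ratio~$7$. Efrat et al.~\cite{EFMPS} improved it to $3.11$, and C\u{a}linescu et al.~\cite{CGM} to $1+\ln6+\eps$, which is the best ratio we know of. Efrat et al.\ also proved that approximation within $1+1/687$ is NP-hard. Their reduction needs a large $r$, and they asked whether there is a polynomial-time approximation scheme (PTAS) when $r$ is small, for instance constant. They gave a PTAS for the \emph{two-tier} problem, in which sensors do not forward messages.

Steiner tree has a PTAS in planar graphs~\cite{BKM}, and Kisfaludi-Bak and Marx~\cite{KM} recently gave one in unit disk graphs. Their objective is the size of the whole tree, terminals included. In relay placement the sensors are free, and they may outnumber the relays by any factor.

\subsection{Contributions}

Our results are as follows; all algorithms are deterministic.
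\begin{itemize}[itemsep=0.5ex]
\item Section~\ref{sec:ptas} gives a $(1+\eps)$-approximation in time $2^{O_\eps(r)}$ times a polynomial. In particular, there is a PTAS for $r=O(\log n)$.
\item Section~\ref{sec:general} gives, for arbitrary $r$, a polynomial-time algorithm with ratio $(3+\ln2)/2+\eps$. This is below $1.85$ for small $\eps$.
\item Section~\ref{sec:lower} shows that, assuming Gap-ETH, neither the dependence $2^{O_\eps(r)}$ nor the range $r=O(\log n)$ can be improved.
\end{itemize}
The input numbers are rational. ``Polynomial'' means polynomial in the input length, with a degree that may depend on $\eps$ but not on~$r$. Relay coordinates are algebraic numbers. As in~\cite{EFMPS}, a long chain of equally spaced relays is reported by its ends and its number of relays.

From~\cite{EFMPS} we take the notions of blobs and stabbing, the idea of cutting a relay tree into subtrees of constant size, and the hardness reduction. We also use the random sampling argument of Clarkson and Shor~\cite{CS} and the layering of Baker~\cite{Baker}. The second phase of the $1.85$-approximation is analysed in the manner of Zelikovsky's relative greedy algorithm~\cite{Zel}, which was applied to relay placement in~\cite{CN,CGM}.

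\section{Blobs, Clusters, and Teams}\label{sec:prelim}

Fix $0<\eps<1/2$. Constants hidden in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ may depend on~$\eps$. We prove guarantees with an error of $O(\eps)$; rescaling $\eps$ then gives the theorems.

\subsection{Blobs}

Join two sensors if their distance is at most~$1$. The union of the closed unit disks around the sensors of one component is a \emph{blob}. Let $\myB$ be the set of blobs and $\beta=\s{\myB}$; we assume $\beta\ge2$. A relay \emph{stabs} the blobs that contain it, and two relays within distance $r$ are joined by a \emph{link}. The \emph{communication graph} of a set of relays has the blobs and the relays as vertices, and the stabbings and links as edges.

Sensors of different blobs are more than $1$ apart. Hence a point lies in at most $5$ blobs, and a unit disk meets at most $25$. Every blob must be stabbed, so
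\begin{equation}\label{eq:beta}
\beta\le5\,\OPT .
\end{equation}
Fix a Euclidean minimum spanning tree of $V$. Its edges of length at most $1$ form one tree in each blob, the \emph{skeleton} of the blob. Skeletons of different blobs are disjoint, because the spanning tree has no crossings.

\subsection{Clusters}

For an integer $K\ge1$, the \emph{clusters} are the components of the graph joining sensors at distance at most $Kr$. We regard a cluster as a set of blobs. A set of relays is \emph{locally feasible} if each cluster lies in one component of its communication graph. The next lemma, proved in Appendix~\ref{app:backbone}, disposes of all connections between clusters.

\begin{lemma}\label{lem:backbone}
In polynomial time we can find $K=O_\eps(1)$ and a set $R_\infty$ of relays with the following properties. Let $q$ be the number of clusters and $N$ the minimum size of a locally feasible set. Then
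\begin{enumerate}[label=(\alph*),noitemsep]
\item $K(q-1)\le\eps^2\,\OPT$;
\item $R\cup R_\infty$ is feasible for every locally feasible $R$;
\item $N+\s{R_\infty}\le(1+O(\eps))\,\OPT$.
\end{enumerate}
\end{lemma}

It remains to find a small locally feasible set. Let $R^*$ be one of size $N$. Put
\[
\kappa=K+1,\qquad k=\ceil{\kappa/\eps},
\]
and let $\delta$ be the power of $1/2$ with $\eps/(2\kappa)<\delta\le\eps/\kappa$. By \eqref{eq:beta} and Lemma~\ref{lem:backbone},
\begin{equation}\label{eq:small}
\kappa(q-1),\quad \kappa\delta\beta,\quad \eps N \qquad\text{are all } O(\eps)\,\OPT .
\end{equation}

\begin{lemma}\label{lem:repair}
Suppose that $c$ components of the communication graph of $R$ contain blobs. Then we can make $R$ locally feasible by adding at most $\kappa(c-1)$ relays.
\end{lemma}
\begin{proof}
As long as some cluster is split, two sensors in different components are within distance $Kr$. A chain of $\kappa$ relays from one to the other merges the two components.
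\end{proof}

\subsection{Teams}

A \emph{team} is a nonempty set of at most $k$ relays that is connected by links. It stabs at most $5k$ blobs.

\begin{lemma}\label{lem:teams}
Let $Z\subseteq\myB$ contain a blob of every cluster. There are a set $Z^*\subseteq\myB\setminus Z$ with $\s{Z^*}\le6N/k$, disjoint teams $T_1,\dots,T_h\subseteq R^*$, blobs $P_1,\dots,P_h$, and sets of blobs $\myC_1,\dots,\myC_h$ such that
\begin{enumerate}[noitemsep]
\item $T_i$ stabs $P_i$ and every blob of $\myC_i$;
\item the sets $\myC_i$ are disjoint, and their union is $\myB\setminus(Z\cup Z^*)$;
\item $P_i\in Z\cup Z^*\cup\myC_1\cup\dots\cup\myC_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each maximal subset of $R^*$ connected by links, keep only the links of a Euclidean minimum spanning tree, and root the tree. Its degrees are at most~$6$. While a tree has more than $k$ vertices, take a deepest vertex whose subtree has more than $k$ vertices. One of its children has a subtree with between $k/6$ and $k$ vertices; cut that subtree off. After at most $6N/k$ cuts, all trees are teams.

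Before the cuts every blob was connected to $Z$, and each cut creates at most one new component. Form $Z^*$ by taking a blob from each component that has blobs but none from $Z$. Now search the graph starting from $Z\cup Z^*$. Let $T_i$ be the $i$th team reached, $P_i$ the blob from which it is reached, and $\myC_i$ the set of blobs first reached through it.
\end{proof}

A point \emph{sees} a blob if its distance from the blob is at most~$r$, that is, if it is within $r+1$ of one of the blob's sensors. Two teams of equal size are \emph{equivalent} if their relays can be matched so that links are preserved, and matched relays stab the same blobs and see the same blobs.

The class of a team is determined by the signs of $O_\eps(n)$ quadratic polynomials in at most $2k$ variables. For a fixed number of variables and fixed degree, a point realising each realisable sign pattern can be computed in polynomial time~\cite[Chapter~13]{BPR}. We thus obtain a polynomial list of \emph{candidate teams} that contains a member of every class. The coordinates are algebraic of degree $O_\eps(1)$, so a geometric test on a constant number of them takes polynomial time.

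\section{Fragments, Pieces, and Plans}\label{sec:plans}

The difficulty of the problem is that a link can pass over many blobs without connecting to them. In this section we show that, once such links are excluded, the instance falls into small pieces that can be solved separately.

\subsection{Fragments}

Let $p\ge1$ be an integer, to be chosen later. A point is \emph{crowded} if it sees more than $p$ blobs. A \emph{fragment} is a candidate team with a rooted spanning tree of links, in which no relay other than the root is crowded. We call the root the \emph{top} of the fragment, and the union of the segments of the tree its \emph{drawing}. A blob that meets one of these segments is seen by the end farther from the top. Hence a drawing meets at most $kp$ blobs.

For a blob $B$, let $B^+$ be the union of $B$ and the drawings of all fragments in which a relay other than the top stabs~$B$. Let $G$ be the intersection graph of the sets $B^+$, with vertex set $\myB$. It can be computed in polynomial time.

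Any two blobs stabbed by one fragment are adjacent in~$G$. Indeed, if the top stabs both, they intersect. Otherwise the drawing lies in $B^+$ for one of them, and it meets the other.

\begin{lemma}\label{lem:sparse}
The graph $G$ has $O(k^3p\beta)$ edges.
\end{lemma}
\begin{proof}
Let $L=3kp+50$. We first assign to each edge an orientation $BB'$, a scale $\rho\in\{1,r\}$, a point $y\in B$, and a polygonal curve $\gamma$ from a sensor of $B$ to a sensor of $B'$. The \emph{square} of the edge is the cell containing $y$ in the grid of spacing $\rho/2$. We require that $\gamma$ stays within distance $2k\rho$ of $y$, and that $\gamma$ and the square together meet at most $L$ blobs.

If $B$ and $B'$ intersect, take $\rho=1$ and $y\in B\cap B'$, and let $\gamma$ consist of two segments of length at most $1$ that meet at $y$. The curve and the square lie in the unit disk around~$y$.

Otherwise, orient the edge so that a drawing included in $B^+$ meets either $B'$ or a drawing included in $B'^+$. Take $\rho=r$, and let $y$ be a relay of the first fragment, other than its top, that stabs~$B$. The curve goes from a sensor of $B$ to $y$, along at most two drawings to a point of $B'$, and from there to a sensor of~$B'$. Its first and last segments have length at most $1$, so it meets at most $2kp+50$ blobs. The square meets at most $p$ blobs because $y$ is not crowded.

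Now consider the edges of one scale $\rho$. Let $c=8k+2$, and colour the cells with $c^2$ colours by their coordinates modulo~$c$. Distinct cells of one colour are more than $4k\rho$ apart. Choose a colour uniformly at random, and sample each blob independently with probability $1/L$. An edge $BB'$ \emph{survives} if its square has the chosen colour, and $B$ and $B'$ are exactly the sampled blobs among those that meet its curve or its square. This has probability at least
\[
\frac1{c^2L^2}\Bigl(1-\frac1L\Bigr)^{L}\ \ge\ \frac1{4c^2L^2}.
\]

Suppose that the curves of distinct surviving edges $BB'$ and $CC'$ meet. Then the edges have the same square, and it meets both $B$ and~$C$. So $C\in\{B,B'\}$ and $B\in\{C,C'\}$, which forces $B=C$.

Extend the skeleton of each sampled blob $B$ by the curves of the surviving edges $BB'$, each stopped just before it first reaches the skeleton of~$B'$. The extended skeletons are connected and pairwise disjoint, and two of them touch for each surviving edge. So the surviving edges form a planar graph on the sampled blobs, and their expected number is at most $3\beta/L$. It follows that there are at most $12c^2L\beta$ edges of scale~$\rho$.
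\end{proof}

\subsection{Pieces}

A \emph{string graph} is an intersection graph of connected subgraphs of a planar graph. Our graph $G$ is one. To see this, choose a point in every nonempty intersection $B^+\cap B'^+$, connect the points chosen in each $B^+$ by polygonal paths inside $B^+$, and overlay all the paths.

Sparse string graphs are known to have small separators~\cite{FP,Mat,Lee,DRSW}. We need the following algorithmic form, with a bound that is linear in~$d$. A short direct proof is in Appendix~\ref{app:separator}.

\begin{lemma}\label{lem:separator}
Given a string graph with $\beta$ vertices and at most $d\beta$ edges, where $d\ge1$, and given $0<\delta<1$, we can find in polynomial time a set of at most $3\delta\beta$ vertices whose removal leaves components with $O(d/\delta^3)$ vertices each.
\end{lemma}

Let $S$ be this set for $G$, and call the components of $G-S$ \emph{pieces}. We have shown the following.

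\begin{corollary}\label{cor:pieces}
We have $\s{S}\le3\delta\beta$, and each piece has $O_\eps(p)$ blobs. The blobs outside $S$ that are stabbed by one fragment all lie in one piece.
\end{corollary}

\subsection{Plans}

Let $Z\subseteq\myB$ contain $S$ and a blob of every cluster, and let $\lambda\in\{0,1/2\}$. Suppose that some points are designated as \emph{open}, by a polynomial-time rule that depends only on the set of blobs that the point sees.

Initially the blobs of $Z$ are \emph{attached}. A \emph{plan} is a sequence of steps after which all blobs are attached. There are three types of steps.
\begin{enumerate}
\item Pay $\kappa$, and attach one blob.
\item Pay $\s{F}$ to place a fragment $F$ that stabs an attached blob, and attach all blobs that $F$ stabs.
\item Pay $\s{F}+\lambda$ to place a fragment $F$ with an open top, and attach all blobs that $F$ stabs.
\end{enumerate}
The \emph{price} of a plan is the total payment. In a cheapest plan every step attaches a new blob.

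\begin{lemma}\label{lem:dp}
A cheapest plan can be found in time $2^{O_\eps(p)}$ times a polynomial.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:pieces}, a step that attaches new blobs does so in one piece only. Whether the step is allowed depends only on which blobs of that piece are attached. So we can treat each piece separately, by a shortest path computation whose states are the subsets of the piece.
\end{proof}

\begin{lemma}\label{lem:plan}
Let $h$ be as in Lemma~\ref{lem:teams}, and let $f$ be the number of relays of $R^*$ that are crowded but not open. There is a plan of price at most
\[
N+\lambda(N-h)+6\eps N+5k\kappa f .
\]
\end{lemma}
\begin{proof}
Attach $Z^*$ by steps of type~1, at a price of at most $6\kappa N/k\le6\eps N$. Then process $T_1,\dots,T_h$ in order. When we come to $T_i$, the blob $P_i$ is attached. Root a spanning tree of $T_i$ at a relay that stabs $P_i$, and cut every other crowded relay from its parent. Replace each resulting part by an equivalent candidate team; this makes it a fragment.

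Place the part containing the root by a step of type~2. There are at most $\s{T_i}-1$ other parts, and their tops are crowded. If the top of such a part is open, use a step of type~3. If not, attach the at most $5k$ blobs that the part stabs by steps of type~1. The bound follows from $\sum_i\s{T_i}\le N$.
\end{proof}

\section{A PTAS for Small Relay Range}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
For every $\eps>0$, one-tier relay placement can be approximated within factor $1+\eps$ in time $2^{O_\eps(r)}$ times a polynomial. In particular, it has a PTAS for $r=O(\log n)$.
\end{theorem}

Set $p=\ceil{100r/\delta}$. With this choice there are only a few crowded places.

\begin{lemma}\label{lem:crowded}
A set of crowded points with pairwise distances greater than $r$ has at most $\delta\beta$ elements.
\end{lemma}
\begin{proof}
Let $y$ be crowded. Each blob seen by $y$ has a sensor within $2r$ of~$y$. If it also has a sensor farther than $3r$ from $y$, then its skeleton crosses the circle of radius $3r$ around $y$, so it has a sensor within $1/2$ of that circle. Take one such sensor from each of these blobs. The disks of radius $1/2$ around them are disjoint and lie in an annulus of area $12\pi r$. Hence there are at most $48r\le p/2$ such blobs.

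So at least $p/2$ blobs have all their sensors within $3r$ of~$y$. On the other hand, at most $49$ points of our set are within $3r$ of any given sensor. The set therefore has at most $98\beta/p\le\delta\beta$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $Z$ consist of $S$ and one blob of each cluster. Let $\lambda=0$, and let the open points be the crowded ones, so that $f=0$. By Lemmas~\ref{lem:dp} and~\ref{lem:plan} we find, within the stated time, a plan of price at most $(1+6\eps)N$.

Let $R$ be the union of the fragments of the plan, and let $u$ be the number of steps of type~1. Then $\s{R}+\kappa u\le(1+6\eps)N$. In the communication graph of $R$, every blob is connected to a blob of $Z$, to one of the $u$ blobs attached by steps of type~1, or to a crowded relay. Relays in different components are more than $r$ apart, so by Lemma~\ref{lem:crowded} at most $\delta\beta$ components contain crowded relays. Since $\s{Z}\le q+3\delta\beta$, Lemma~\ref{lem:repair} gives a locally feasible set of size at most
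\[
\s{R}+\kappa(u+q-1+4\delta\beta)\ \le\ N+O(\eps)\,\OPT ,
\]
where we used~\eqref{eq:small}. Adding $R_\infty$ completes the solution.
\end{proof}

\section{A 1.85-Approximation Algorithm for Arbitrary Relay Range}\label{sec:general}

\begin{theorem}\label{thm:general}
For every $\eps>0$, one-tier relay placement can be approximated within factor $(3+\ln2)/2+\eps$ in polynomial time.
\end{theorem}

\subsection{Overview}

Now $p$ has to be a constant, and there may be many crowded places. However, a crowded relay is likely to see a blob from a small random sample, and then one extra relay, a \emph{booster}, connects it to that blob. This alone would give the ratio $2+\eps$. To do better, we charge only half the price for boosters when choosing the plan, and afterwards remove as many of them as we can. The algorithm has five steps.
\begin{enumerate}[noitemsep]
\item Compute $R_\infty$ and $S$, and add a small sample of blobs to $Z$.
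\item Find a cheapest plan with $\lambda=1/2$.
\item Add a booster for each step of type~3.
\item Greedily exchange boosters and other relays for teams.
\item Apply Lemma~\ref{lem:repair}, and add $R_\infty$.
\end{enumerate}

\subsection{Sampling}

Set $p=\ceil{k\kappa/(\eps\delta)}=O_\eps(1)$. Let $Z_0$ contain each blob with probability $\delta$, with pairwise independent choices. Let $Z$ consist of $Z_0$, $S$, and one blob of each cluster. A point is open if it sees a blob of~$Z_0$.

By Chebyshev's inequality, a crowded point fails to be open with probability at most $1/(\delta p)\le\eps/(k\kappa)$. The expectation of $\kappa\s{Z_0}+5k\kappa f$ is thus at most $\eps\beta+5\eps N$. There is a pairwise independent sample space of polynomial size~\cite{LW}. We run the algorithm for each of its outcomes and keep the best solution. In the analysis we may therefore assume that
\begin{equation}\label{eq:sample}
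\kappa(\s{Z}-1)+5k\kappa f=O(\eps)\,\OPT .
\end{equation}

Compute a cheapest plan for $\lambda=1/2$, which takes polynomial time. Let $a$ be the total size of its fragments, $b$ the number of its steps of type~3, and $u$ the number of its steps of type~1. From now on $Z^*$, $T_i$, $P_i$, $\myC_i$, and $h$ are those of Lemma~\ref{lem:teams} for this~$Z$. By Lemma~\ref{lem:plan},
\begin{equation}\label{eq:price}
a+\frac b2+\kappa u\ \le\ \frac{3N-h}2+O(\eps)\,\OPT .
\end{equation}

\subsection{Boosters and Groups}

Place the fragments of the plan. For each step of type~3, also place a booster in a blob of $Z_0$, within distance $r$ of the top of the fragment. This uses $a+b$ relays; coincident relays are kept as separate copies. Every blob is now connected to the set $Z'$ formed by $Z$ and the $u$ blobs attached by steps of type~1.

We form \emph{groups} by going through the plan. A step of type~3 starts a new group, which consists of its fragment, its booster, and the blobs that it newly attaches. For a step of type~2, choose one previously attached blob that the fragment stabs. If this blob belongs to a group, then the fragment and the newly attached blobs join that group. Otherwise they belong to no group.

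There are $b$ groups, and they share no blobs or relays. Each has at least one blob, no blob of $Z'$, and at least one relay besides its booster. The blobs and relays of a group are connected to each other even without the booster, and the booster connects them to~$Z'$.

\subsection{Greedy Exchanges}

At first all groups are \emph{live}. We maintain the following invariant:
\begin{quote}
Each live group has all its relays, including its booster. Each blob outside the live groups is connected to $Z'$ without using any relay of a live group.
\end{quote}
It holds initially, and it implies that all blobs are connected to~$Z'$.

A \emph{move} is given by a candidate team $T$, a set $Y$ of blobs stabbed by $T$, and an \emph{anchor} $A\in Y$. To make the move, we add $T$. Then, for each live group that has a blob in $Y$ and does not contain $A$, we do the following:
\begin{itemize}[noitemsep]
\item delete its booster;
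\item if all its blobs are in $Y$, delete its other relays as well.
\end{itemize}
Finally, the move \emph{kills} all live groups with a blob in $Y$, including the group of $A$ if it is live. Killed groups are no longer live.

A move preserves the invariant. The anchor is connected to $Z'$ by relays that are neither deleted nor in a group that stays live: either it was outside the live groups, or its group is killed with all relays intact. The team $T$ connects the rest of $Y$ to the anchor. A killed group with blobs outside $Y$ loses at most its booster, so these blobs stay connected to~$Y$.

The \emph{gain} of a move is the number of deleted relays minus $\s{T}$. While there is a move of positive gain, we make one that maximises the gain per killed group. There are polynomially many moves to choose from, and we make at most $b$ of them.

\subsection{Analysis: Gain of the Exchanges}

Put $z=\s{Z^*}$ and
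\[
M=\sum_{i=1}^h(\s{T_i}+1)\ \le\ N+h .
\]

\begin{lemma}\label{lem:move}
Suppose that $m$ groups are live and $m-z>M/2$. Then some move has positive gain, and gains at least $1-M/(2(m-z))$ per killed group.
\end{lemma}
\begin{proof}
Call a live group \emph{full} for $i$ if all its blobs are in $\myC_i$, and \emph{partial} for $i$ if some but not all of them are. Let $w_i$ be twice the number of full groups plus the number of partial groups.

At least $m-z$ live groups have no blob in $Z^*$. The blobs of such a group are covered by the sets $\myC_i$, so the group is either full for one index or partial for at least two. Hence $\sum_iw_i\ge2(m-z)$, and there is an $i$ with $w_i>0$ and
\begin{equation}\label{eq:ratio}
\frac{\s{T_i}+1}{w_i}\ \le\ \frac{M}{2(m-z)}\ <\ 1 .
\end{equation}

Let $T$ be a candidate team equivalent to $T_i$. We show that some move with team $T$ deletes at least $w_i-1$ relays and kills at most $w_i$ groups.

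If some group is partial for $i$, take $Y=\myC_i$ and choose the anchor in that group. Each other partial group loses one relay, and each full group loses at least two. At most $w_i$ groups are killed.

If no group is partial for $i$, then $w_i/2\ge1$ groups are full. Take $Y=\myC_i\cup\{P_i\}$ with anchor~$P_i$. Since $P_i\notin\myC_i$, the anchor is in no full group, and at least $w_i$ relays are deleted. At most $w_i/2+1\le w_i$ groups are killed.

In both cases the gain is at least $w_i-1-\s{T_i}$, and \eqref{eq:ratio} gives the claim.
\end{proof}

\begin{lemma}\label{lem:gain}
The total gain of the greedy exchanges is at least $(b-z)/2-(M/2)\ln2$.
\end{lemma}
\begin{proof}
If $M=0$, then every group has a blob in $Z^*$, so $b\le z$ and there is nothing to prove. Assume $M>0$. Let $\varphi(t)=1-M/(2t)$ for $t>M/2$, and $\varphi(t)=0$ otherwise. This function is nondecreasing, so $\Phi(x)=\int_{-\infty}^x\varphi(t)\,dt$ is convex.

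By Lemma~\ref{lem:move}, a greedy move that kills $j$ of $m$ live groups gains at least
\[
j\,\varphi(m-z)\ \ge\ \Phi(m-z)-\Phi(m-j-z),
\]
and the process stops only when $\Phi(m-z)=0$. The total gain is therefore at least $\Phi(b-z)$. We have $\Phi(M)=M/2-(M/2)\ln2$ and $\Phi'(M)=1/2$. Comparing $\Phi$ with its tangent at $M$ gives $\Phi(x)\ge x/2-(M/2)\ln2$ for all~$x$.
\end{proof}

\subsection{Analysis: Total Number of Relays}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
After the exchanges, at most $\s{Z'}=\s{Z}+u$ components contain blobs. By Lemmas~\ref{lem:repair} and~\ref{lem:gain}, we obtain a locally feasible set of size at most
\[
a+b-\frac{b-z}2+\frac M2\ln2+\kappa(\s{Z}+u-1).
\]
Recall that $z\le6\eps N$ and $M\le N+h$. By \eqref{eq:sample} and \eqref{eq:price}, the size is at most
\[
\frac{3N-h}2+\frac{N+h}2\ln2+O(\eps)\,\OPT\ \le\ \frac{3+\ln2}2\,N+O(\eps)\,\OPT .
\]
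Adding $R_\infty$ and applying Lemma~\ref{lem:backbone} proves the theorem. Note that $(3+\ln2)/2<1.847$.
\end{proof}

\section{Inapproximability Beyond Logarithmic Range}\label{sec:lower}

The Gap Exponential Time Hypothesis (Gap-ETH)~\cite{Dinur,MR} states that, for some constants $c,\eta_0>0$, no algorithm running in time $O(2^{c\nu})$ can distinguish satisfiable 3-CNF formulas with $\nu$ variables and $O(\nu)$ clauses from those in which every assignment violates an $\eta_0$ fraction of the clauses. Under this hypothesis Theorem~\ref{thm:ptas} covers the whole range of $r$ in which a PTAS is possible.

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There is $\eps_0>0$ such that one-tier relay placement cannot be approximated within factor $1+\eps_0$
\begin{enumerate}[label=(\alph*),noitemsep]
\item in time $2^{o(r)}$ times a polynomial, or
\item in polynomial time on the instances with $r\le g(n)$, for any function $g$ with $g(n)/\log n\to\infty$.
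\end{enumerate}
\end{theorem}

\begin{proof}
Write $\tau$ for the vertex cover number. The standard gap-preserving reductions to vertex cover in graphs of bounded degree have linear size~\cite{PY,AK}. So Gap-ETH gives constants $\gamma,\eta>0$ such that no algorithm running in time $O(2^{\gamma\nu})$ distinguishes $\tau\le t$ from $\tau\ge t+\eta\nu$, given an integer $t\le\nu$ and a graph with $\nu$ vertices and maximum degree at most~$5$.

From such a graph with $\mu$ edges, Efrat et al.~\cite[Section~5]{EFMPS} construct in polynomial time a relay placement instance with $r=16(\nu+1)$ and $\OPT=\tau+2\mu+1$. Since $t+2\mu+1\le7\nu$, an approximation within factor $1+\eta/8$ distinguishes the two cases. This proves~(a) with $\eps_0=\eta/8$.

For~(b) we pad the instance. Let $v$ be a rightmost sensor, and add sensors at $v+(1,0)$, $v+(2,0),\dots$ until there are $n=\ceil{2^{\gamma'\nu}}$ in total, where $\gamma'>0$ is a small constant. Every old solution stays feasible. Conversely, consider the nearest-point map onto the closed half-plane to the left of~$v$. It does not increase distances, it fixes the old sensors, and it sends the new ones to~$v$. So it turns every new solution into an old one, and $\OPT$ is unchanged. For large $\nu$ we have $r\le g(n)$. If $\gamma'$ is small enough, the assumed polynomial-time algorithm runs on the padded instance in time $O(2^{\gamma\nu})$, a contradiction.
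\end{proof}

\section{Discussion}

Theorems~\ref{thm:ptas} and~\ref{thm:lower} determine, under Gap-ETH, how fast $r$ may grow if a PTAS is to exist. They do not determine the best ratio for unrestricted~$r$. Unless P${}={}$NP, that ratio lies between the bound $1+1/687$ of~\cite{EFMPS} and $(3+\ln2)/2$, and we have no reason to think that either end is tight. One visible loss in Section~\ref{sec:general} is that a group which loses only its booster is never examined again, although later teams may together stab all its remaining blobs.

The size of $r$ enters the proof of Theorem~\ref{thm:ptas} only through Lemma~\ref{lem:crowded}, where it bounds the number of long blobs near a point. If every blob has diameter $O(r)$, then all blobs seen by a point lie within distance $O(r)$ of it, and the lemma holds with $p=O(1/\delta)$. Such instances therefore have a PTAS for every~$r$.

The degrees of our polynomials grow very quickly as $\eps$ decreases. It would be useful to have a practical algorithm with ratio below~$2$, even for $r=1$.

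\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:backbone}}\label{app:backbone}

We use the theorem of Borradaile, Klein, and Mathieu~\cite{BKM}: in a planar graph with nonnegative edge weights, a Steiner tree for a given set of terminals can be approximated within $1+\eps$ in polynomial time.

\paragraph{\boldmath Choice of $K$.}
Let $T$ be a spanning tree of the communication graph of an optimal solution. By \eqref{eq:beta} it has at most $6\,\OPT$ edges. Each edge can be drawn as a segment of length at most $r$, ending at a sensor if the edge is a stabbing. Walk around $T$, split the walk at its visits to blobs, and straighten the parts. This connects the blobs by segments between sensors, of total length at most $12r\,\OPT$. So the edges longer than $1$ in the Euclidean minimum spanning tree of $V$ have total length at most $12r\,\OPT$.

Let $q_K$ be the number of clusters for the value~$K$. Then $q_K-1$ is the number of spanning tree edges longer than $Kr$, and hence
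\[
\sum_{K\ge1}(q_K-1)\le12\,\OPT .
\]
Choose $K\le K_0=\ceil{\exp(12/\eps^2)}$ so that $K(q_K-1)$ is smallest. Since $\sum_{K\le K_0}1/K\ge12/\eps^2$, property~(a) holds. If $q=1$, we take $R_\infty=\emptyset$ and are done. So assume $q\ge2$; then $Kq\le2\eps^2\,\OPT$.

\paragraph{Near and far relays.}
Let $D=\ceil{K/\eps}$. A link of $T$ \emph{crosses level $j$} if exactly one of its ends is within distance $jr$ of~$V$. A link crosses at most one integer level, and $T$ has fewer than $\OPT$ links. So some level $j\in\{D,\dots,2D-1\}$ is crossed by at most $\OPT/D$ links. Call a relay of $T$ \emph{near} if it is within $jr$ of $V$, and \emph{far} otherwise. Let $n_1$ and $n_2$ be the numbers of near and far relays, so that $n_1+n_2=\OPT$.

Far relays stab no blobs. Deleting them therefore splits $T$ into at most $\OPT/D+1$ components. By Lemma~\ref{lem:repair}, whose proof applies for any $K$,
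\begin{equation}\label{eq:near}
N\ \le\ n_1+(K+1)\,\OPT/D\ \le\ n_1+2\eps\,\OPT .
\end{equation}

Next, move every near relay of $T$ to its nearest sensor, and identify it with the cluster of that sensor. Identify each blob with its cluster as well. We get a connected graph on the clusters and the far relays. Edges between far relays have length at most $r$, and all other edges have length at most $(2j+1)r\le4Dr$.

Take a minimal subtree containing all clusters. Its leaves are clusters, so at most $2q$ of its edges are incident to clusters, and it has fewer than $q$ far relays of degree at least~$3$. Its length is at most $rn_2+8Dqr=r(n_2+O(\eps)\,\OPT)$. Suppress the far relays of degree~$2$. We obtain at most $2q$ segments that interconnect the clusters, have no greater total length, and end at sensors or at branch points.

\paragraph{\boldmath Construction of $R_\infty$.}
Let $\Delta$ be the side of a smallest axis-parallel square containing~$V$. The spanning tree bound gives $\Delta\le n+12r\,\OPT\le13nr\,\OPT$. Cover the square by a grid with $\ceil{n^2/\eps}$ cells per side. Projecting the branch points onto the square and rounding them to grid points increases the total length by $O(q\eps\Delta/n^2)=O(\eps)\,r\,\OPT$.

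Draw all segments between pairs of points that are sensors or grid points. Their arrangement is a planar graph of polynomial size. Call the edges of length at most $Kr$ in the spanning tree of $V$ \emph{short}; they form one tree for each cluster, and these trees are disjoint. Give weight $0$ to the arrangement edges that lie on short edges. Give every other edge its length, rounded up to a rational number within a factor $1+\eps$.

By the above, the terminal set $V$ has a Steiner tree of weight at most $r(n_2+O(\eps)\,\OPT)$ in this graph. By~\cite{BKM} we can find one whose weight $W$ satisfies a bound of the same form.

Add the short edges to it, contract the tree of each cluster, and take a minimal subtree that contains all clusters. It consists of at most $2q$ paths between clusters and branch vertices. Where a path ends on the tree of a cluster, move its end to a sensor of that cluster within distance $Kr$. Replace each path by a straight segment, and place relays at both ends and at equal intervals of at most $r$ in between. These relays form $R_\infty$. They satisfy~(b), and
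\[
\s{R_\infty}\ \le\ W/r+2q(2K+2)\ \le\ n_2+O(\eps)\,\OPT .
\]
Together with \eqref{eq:near} this proves~(c). \qed

\subsection{Proof of Lemma~\ref{lem:separator}}\label{app:separator}

The argument adapts the shortest-path separators of Lipton and Tarjan~\cite{LT} and the layering of Baker~\cite{Baker}. Call the connected subgraph that represents a vertex its \emph{region}. The regions are used only in the analysis.

\paragraph{Degrees and layers.}
Let $\Delta=2d/\delta$ and $\ell=\ceil{1/\delta}$. Remove the at most $\delta\beta$ vertices of degree greater than~$\Delta$. In each remaining component $H$, build a breadth-first search tree, and remove the layers in the residue class modulo $\ell$ that has the fewest vertices. This removes at most $\delta\beta$ further vertices.

Let $X$ be any connected set of remaining vertices of $H$. It lies in $\ell-1$ consecutive layers. For a vertex $v$ of $H$, removed or not, let $S(v)$ be the set of vertices of $X$ that are on or adjacent to the tree path from $v$ to the root. At most $\ell+1$ vertices of the path contribute, so $\s{S(v)}\le(\ell+1)(\Delta+1)$.

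\paragraph{Three paths suffice.}
We claim that, for some vertices $v,v',v''$ of $H$, every component of $X\setminus(S(v)\cup S(v')\cup S(v''))$ has at most $\s{X}/2$ vertices. Suppose not. Call a component with more than $\s{X}/2$ vertices \emph{large}.

Let $\Gamma$ be the union of the regions of $H$. We may assume that it is simple and has at least three vertices. Add edges to make it a plane triangulation. Fix a vertex $o$ in the region of the root. For each vertex $a$ of $\Gamma$, choose a vertex $v_a$ of $H$ whose region contains~$a$. Also choose a walk $W_a$ from $a$ to $o$ inside the regions of the tree path from $v_a$ to the root. Every vertex of $X$ whose region meets $W_a$ belongs to $S(v_a)$.

For an edge $ab$ of the triangulation, let $C_{ab}$ be the closed walk formed by $W_a$, $ab$, and~$W_b$. By assumption $X\setminus(S(v_a)\cup S(v_b))$ has a large component $X_{ab}$, and it is unique. The union of the regions of $X_{ab}$ is connected and disjoint from $C_{ab}$. So $C_{ab}$ has the same winding number around all points of this union. Let $\omega(ab)$ be this number modulo~$2$.

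Consider a face $abc$. The large component of $X\setminus(S(v_a)\cup S(v_b)\cup S(v_c))$ is contained in each of $X_{ab}$, $X_{bc}$, and $X_{ca}$. Take a vertex $x$ of $\Gamma$ in one of its regions; it differs from $a$, $b$, and~$c$. Modulo $2$, the walks $C_{ab}$, $C_{bc}$, $C_{ca}$ add up to the triangle $abc$. Hence $\omega(ab)+\omega(bc)+\omega(ca)$ is the winding number of this triangle around $x$, modulo~$2$. It equals $0$ for every bounded face and $1$ for the outer face.

Sum over all faces. Every edge is counted twice, so we get $0\equiv1\pmod 2$. This contradiction proves the claim. A suitable triple can be found by trying all triples.

\paragraph{Recursion.}
Let $s=6(\ell+1)(\Delta+1)/\delta=O(d/\delta^3)$. While some remaining component $X$ has more than $s$ vertices, split it by the claim, removing at most $3(\ell+1)(\Delta+1)$ vertices. A split at least halves the size. So for each $i\ge0$, the split components with size in $(2^is,2^{i+1}s]$ are pairwise disjoint, and there are at most $\beta/(2^is)$ of them. In all there are at most $2\beta/s$ splits, and they remove at most $\delta\beta$ vertices. Together with the first two steps, at most $3\delta\beta$ vertices are removed. \qed

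\end{document}
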